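# ON THE NUMBER OF FINITE $n$-GROUPOIDS AND THE PROPORTION OF STRICT ONES

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Grothendieck proposed in [1] that homotopy $n$-types should be described by weak $n$-groupoids. Tamsamani defined such objects by means of multisimplicial sets, and proved in the published version of [2] that their equivalence classes are exactly the $n$-types. This gives a higher analogue of a finite group. We call a connected $n$-groupoid $X$ with finite homotopy groups a *finite $n$-group*, and we call $|X|=|\pi_1X|\cdots|\pi_nX|$ its *order*. Two questions arise. How many finite $n$-groups are there? And how many of them are not equivalent to a strict $n$-groupoid?

For $n=1$ the first question is classical. Higman [5] and Sims [6] showed that there are $p^{(2/27+o(1))m^3}$ groups of order $p^m$, and Pyber [7] proved the corresponding upper bound for every order. These results estimate the logarithm of the number of groups. They do not decide the folklore conjecture that almost all finite groups are 2-groups (see [8]). As for the second question, Kapranov and Voevodsky [3] asserted that strict composition laws suffice for all homotopy types. Simpson [4] showed that this fails for $n=3$.

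We answer both questions asymptotically for every $n\ge2$. Let $f_n(N)$ be the number of equivalence classes of $n$-groups of order $N$. For a prime $p$ and $m\to\infty$ we prove

$$f_n(p^m)\ \sim\ \frac{p^{\,b\binom{a+n}{n+1}}}{|GL_a(\mathbb F_p)|\,|GL_b(\mathbb F_p)|},\qquad b=\Big\lceil \frac m{n+2}\Big\rceil,\quad a=m-b,$$

where $\sim$ means that the ratio tends to 1. Summing over all orders, we prove

$$\sum_{N'\le N}f_n(N')\ \sim\ f_n\big(2^{\lfloor\log_2N\rfloor}\big).$$

Almost every finite $n$-group has $\pi_1$ and $\pi_n$ elementary abelian 2-groups and no other homotopy (Theorem (2.3.3)). So the analogue of the folklore conjecture holds in every dimension above one. We also obtain the analogue of Pyber's theorem for each individual order (Theorem (2.1.3)).

It follows that almost every finite $n$-group is equivalent to a strict one. For $n\ge3$ we determine how rare the exceptions are. Their proportion among the $n$-groups of order at most $N$ is

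$$2^{-\kappa(\log_2N)^{n+1}+O((\log N)^n)},\qquad \kappa=\frac1{(n+1)!}\Big(\frac{n+1}{n+2}\Big)^{n+1}$$

(Theorem (2.4.2)). In this sense the assertion of Kapranov and Voevodsky is true with probability one.

Two further results show where weak structures remain necessary. For almost every finite $n$-group, every strict model has more than polynomially many cells in terms of the order (Theorem (2.4.3)). For simply connected $n$-groups the situation is reversed. We compute their growth rate on the part of the Baez–Dolan periodic table [10] outside the stable range, with one line excepted. The rate involves the Steenrod algebra, and almost none of these $n$-groups is strict (Theorem (2.5.1)).

The dominant family is the direct analogue of the one used by Higman for his lower bound. Counting it by showing that almost all orbits are free is also a familiar method for $p$-groups [9]. The main point here is that every departure from this family costs, to leading order, at least as many Postnikov invariants as dividing the order by $p$. For $n\ge3$ this loss exceeds the total number of choices of groups and modules by an order of magnitude in the exponent. For $n=2$ the two exponents have the same order, and the proof rests on the inequality $4/128+3/128<9/128$.

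The method gives nothing new for $n=1$, and we do not count $n$-categories with non-invertible arrows. The classification of finite simple groups enters through the two results recalled in (2.1.1).

## CHAPTER 1: COHOMOLOGY OF FINITE $n$-GROUPS

In this chapter we fix the homotopy groups of an $n$-group and bound the number of its possible Postnikov invariants. We then improve the bound when the groups are not elementary abelian or the action is not trivial.

### (1.1).— Notation and definitions

We fix $n\ge2$ and put $q=n+1$. Implied constants depend only on $n$ until (2.2). From then on they may also depend on a fixed prime $p$. We write $v_r$ for the $r$-adic valuation, $\mu(N)=\max_r v_r(N)$, and $[t^s]F$ for the coefficient of $t^s$ in a series $F$. Following [2], we identify $n$-groups with connected $n$-types, and we always count them up to equivalence.

**Definition (1.1.1):** A *homotopy datum* is a family $\Pi=(G;M_2,\dots,M_n)$, where $G$ is a finite group and the $M_j$ are finite $G$-modules. Its order is $|G||M_2|\cdots|M_n|$. We denote by $\nu(\Pi)$ the number of $n$-groups $X$ with $(\pi_1X;\pi_2X,\dots,\pi_nX)\cong\Pi$.

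The $j$-th Postnikov stage of $X$ is determined by the previous stage $Y$ and a class in the cohomology group with local coefficients $H^{j+1}(Y;M_j)$. Every class occurs ([11], Chapter VI). Hence

$$\nu(\Pi)\le\prod_{j=2}^n\ \max_Y\,|H^{j+1}(Y;M_j)|,\tag{1}$$

where $Y$ ranges over the $(j-1)$-groups with datum $(G;M_2,\dots,M_{j-1})$.

**Definition (1.1.2):** An $n$-group is *$p$-elementary of signature $(a,b)$* if $\pi_1=V=\mathbb F_p^a$ and $\pi_n=W=\mathbb F_p^b$, the action is trivial, and the other homotopy groups vanish. We denote their number by $\mathrm{el}_p(a,b)$.

These $n$-groups correspond bijectively to the orbits of $GL(V)\times GL(W)$ on $H^q(V;\mathbb F_p)\otimes W$. For every prime $p$ we have

$$\dim H^s(V;\mathbb F_p)=h_s(a):=[t^s](1-t)^{-a}=\frac{a(a+1)\cdots(a+s-1)}{s!}.$$

We put $h=h_q$ and

$$\Phi(m)=\max_{0\le a\le m}(m-a)h(a),\qquad b_m=\Big\lceil\frac m{q+1}\Big\rceil,\qquad a_m=m-b_m,$$

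$$\kappa=\frac1{q!}\Big(\frac q{q+1}\Big)^q,\qquad c=\frac\kappa{q+1}.$$

For real $x,y\ge0$, the inequality of arithmetic and geometric means gives

$$y\,x^q/q!\le c\,(x+y)^{q+1},\quad\text{with equality only if }x=qy.\tag{2}$$

**Lemma (1.1.3):** *We have $\Phi(m)=b_mh(a_m)$. For $1\le s\le m$,*

$$\Phi(m)-\Phi(m-s)=c\big(m^{q+1}-(m-s)^{q+1}\big)+O(sm^{q-1}).$$

*In particular $\Phi(m)=cm^{q+1}+O(m^q)$ and $\Phi(m-1)=\Phi(m)-\kappa m^q+O(m^{q-1})$.*

**Proof:** Put $\varphi(a)=(m-a)h(a)$. Since $h(a+1)=h(a)(a+q)/a$ for $a\ge1$, we have

$$\varphi(a+1)-\varphi(a)=\frac{h(a)}a\,\big(q(m-1)-(q+1)a\big).\tag{3}$$

So the maximum is attained at $\lceil q(m-1)/(q+1)\rceil=a_m$.

The pair $(a_m,b_m)$ is obtained from $(a_{m-1},b_{m-1})$ by adding 1 to one coordinate. Thus $\Phi(m)-\Phi(m-1)$ equals $h(a_m)$ or $b_m(h(a_m)-h(a_m-1))$. Both are $\kappa m^q+O(m^{q-1})$. Summing $s$ such differences gives the formula. ∎

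### (1.2).— A bound for the Postnikov invariants

For a prime $r$, let $P_{r,i}(t)$ be the Poincaré series of $H^*(K(\mathbb Z/r,i);\mathbb F_r)$. Then $P_{r,1}=(1-t)^{-1}$, and $P_{r,i}-1$ is divisible by $t^i$.

The coefficients of these series up to degree $q$ are bounded independently of $r$. Indeed, when $2r-2>q$, the cohomology agrees in this range with the free graded-commutative algebra on the fundamental class and its Bockstein [12]. Only finitely many primes remain.

**Lemma (1.2.1):** *Let $Y$ be a finite $j$-group, and put $\lambda_i=v_r|\pi_iY|$. Let $M$ be a $\pi_1Y$-module whose order is a power of $r$. Then*

$$v_r|H^s(Y;M)|\le v_r|M|\cdot[t^s]\prod_{i=1}^jP_{r,i}(t)^{\lambda_i}.$$

**Proof:** By transfer, restriction to the covering defined by a Sylow $r$-subgroup of $\pi_1Y$ is injective. So we may assume that $G=\pi_1Y$ is an $r$-group. Every $G$-module of $r$-power order then has a filtration with factors $\mathbb Z/r$, on which $G$ acts trivially. By the long exact sequences, we may assume $M=\mathbb F_r$.

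Choose such a filtration of the $r$-part of each $\pi_iY$ for $i\ge2$. Choose also a normal series of $G$ with factors $\mathbb Z/r$. These refine the Postnikov tower of $Y$ to a tower of fibrations in which $K(\mathbb Z/r,i)$ occurs $\lambda_i$ times as a fibre. The remaining fibres are $\mathbb F_r$-acyclic.

In each of these fibrations the fundamental group of the base is an $r$-group. So the cohomology of the fibre is filtered by trivial modules. The Serre spectral sequence then bounds the Poincaré series of the total space, coefficient by coefficient, by the product of those of the base and the fibre. ∎

**Proposition (1.2.2):** *Let $\Pi=(G;M_2,\dots,M_n)$ have order $N$, and let $\mu\ge\max(1,\mu(N))$. Then*

$$\log\nu(\Pi)\le\sum_r v_r|M_n|\;h\big(v_r|G|\big)\log r+O\big(\mu^n\log(|M_2|\cdots|M_{n-1}|)\big).$$

**Proof:** Fix $r$. Put $\lambda_1=v_r|G|$, $\lambda_i=v_r|M_i|$ and $\tau_r=\lambda_2+\dots+\lambda_{n-1}$.

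The series $\prod_{2\le i<n}P_{r,i}^{\lambda_i}$ is a product of $\tau_r$ series, each congruent to 1 modulo $t^2$. Its coefficient of $t^u$ is therefore zero for $u=1$, and is $O(\tau_r^{\lfloor u/2\rfloor})$ for $2\le u\le q$. Since $h_{s-u}(\lambda_1)=O(\mu^{s-u})$ and $\tau_r\le\mu$, we obtain

$$[t^s]\prod_{i<n}P_{r,i}^{\lambda_i}=h_s(\lambda_1)+O(\tau_r\mu^{s-2})\qquad(2\le s\le q).$$

Now apply Lemma (1.2.1) to the primary components of each $M_j$ in (1). A factor with $j<n$ has logarithm $O(\mu^{j+1}\log|M_j|)$, which lies within the error term. The factor with $j=n$ gives the stated sum, with error $O(\mu^n\sum_r\tau_r\log r)$. ∎

### (1.3).— The loss in the non-elementary cases

**Lemma (1.3.1):** *If $G$ has order $p^a$ and is not elementary abelian, then*

$$\dim H^q(G;\mathbb F_p)\le h(a-1)+O(a^{q-2}).$$

**Proof:** The Frattini subgroup of $G$ is non-trivial. It contains a subgroup $L$ of index $p$ that is normal in $G$. The group $\bar G=G/L$ is a non-split central extension of some $V=\mathbb F_p^d$ by $\mathbb Z/p$. Let $\omega\ne0$ be its class in $H^2(V;\mathbb F_p)$.

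In the spectral sequence of this extension, $d_2:E_2^{u,1}\to E_2^{u+2,0}$ is multiplication by $\pm\omega$. For $2\le s\le q$ it follows that

$$\dim H^s(\bar G)\le h_s(d)+\dim\ker\big(\omega:H^{s-1}(V)\to H^{s+1}(V)\big)+\sum_{v=2}^sh_{s-v}(d).$$

We bound the kernel. The algebra $H^*(V)=H^*(\mathbb Z/p)^{\otimes d}$ has a basis of monomials indexed by their multidegrees in $\mathbb N^d$. Order them lexicographically. The leading monomial of $\omega$ involves at most two tensor factors. Let $z\ne0$ be a combination of monomials not involving those factors. The product of the leading monomials of $\omega$ and $z$ is then non-zero, and it is the leading monomial of $\omega z$. So $\omega z\ne0$.

The dimension of the kernel is therefore at most the number of monomials of degree $s-1$ involving one of two given factors. This number is $O(a^{s-2})$. Hence $\dim H^s(\bar G)\le h_s(d)+O(a^{s-2})$ for $2\le s\le q$. For $s=0,1$ the dimension is exactly $h_s(d)$.

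Finally, $|L|=p^{a-d-1}$. As in Lemma (1.2.1), the Poincaré series of $G$ is bounded by that of $\bar G$ multiplied by $(1-t)^{-(a-d-1)}$. Taking the coefficient of $t^q$ gives the result. ∎

**Lemma (1.3.2):** *Let $V=\mathbb F_p^a$, and let $M$ be a $V$-module of order $p^b$ which is not an $\mathbb F_p$-vector space with trivial action. Then*

$$v_p|H^q(V;M)|\le(b-1)h(a)+O(a^{q-1}).$$

**Proof:** The module $M$ is not semisimple, so it has a non-split subquotient $M'$ of order $p^2$. Each of the other $b-2$ composition factors contributes at most $h(a)$. It therefore suffices to prove that $v_p|H^q(V;M')|\le h(a)+O(a^{q-1})$.

**(a)** Suppose that $V$ acts trivially on $M'$. Then $M'=\mathbb Z/p^2$. The integral homology of $V$ in positive degrees is killed by $p$. By the universal coefficient theorem, $H^q(V;\mathbb Z/p^2)$ and $H^q(V;\mathbb Z/p)$ have the same order.

**(b)** Suppose that the action is non-trivial. The Sylow $p$-subgroups of $\operatorname{Aut}M'$ have order $p$. Thus $V=C\times V'$, where $V'$ acts trivially, $C\cong\mathbb Z/p$, and $H^0(C;M')\cong\mathbb Z/p$. Every $H^v(C;M')$ has order at most $p^2$. The spectral sequence with terms $H^u(V';H^v(C;M'))$ gives the bound

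$$h(a-1)+2\sum_{v=1}^qh_{q-v}(a-1)\le h(a)+O(a^{q-1}).\qquad∎$$

## CHAPTER 2: ENUMERATION AND STRICTIFICATION

We first count homotopy data and elementary $n$-groups. Comparing these counts with the bounds of Chapter 1 gives the asymptotic formula. We then apply it to strict $n$-groupoids, and finish with the simply connected case.

### (2.1).— The $n$-groups of a given order

**Recollection (2.1.1):** We use two theorems on groups of order $N\ge2$, with $\mu=\mu(N)$.

**(a)** There are at most $N^{\frac2{27}\mu^2+O(\mu^{5/3})}$ such groups ([7], which uses [6]; see also [8]).

**(b)** A finite group whose Sylow subgroups each have $d$ generators has $d+1$ generators [13], [14]. In particular, a group of order $N$ has $\mu+1$ generators.

**Lemma (2.1.2):** *There are at most $N^{O(\mu(N)^2)}$ homotopy data of order $N\ge2$.*

**Proof:** There are at most $N^n$ ways to distribute the order, and at most $N$ abelian groups of any given order dividing $N$. The choices of $G$ are bounded by (2.1.1)(a). Each $M_j$ has $\mu$ generators, so $|\operatorname{Aut}M_j|\le|M_j|^\mu$. By (2.1.1)(b), there are at most $|M_j|^{\mu(\mu+1)}$ actions of $G$ on $M_j$. ∎

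**Theorem (2.1.3):** *For every $N\ge2$,*

$$\log f_n(N)=\sum_{r\mid N}\Phi\big(v_r(N)\big)\log r+O\big(\mu(N)^n\log N\big).$$

**Proof:** We have $v_r|M_n|\,h(v_r|G|)\le\Phi(v_r(N))$. The upper bound follows from Proposition (1.2.2) and Lemma (2.1.2), since $n\ge2$.

For the lower bound, put $m=v_r(N)$. An orbit of $GL_{a_m}\times GL_{b_m}$ has at most $r^{m^2}$ elements, so $\mathrm{el}_r(a_m,b_m)\ge r^{\Phi(m)-m^2}$. Take a product of one such $n$-group for each prime $r$ dividing $N$. Its factors are its localizations at these primes, so distinct choices give inequivalent products. ∎

### (2.2).— Elementary $n$-groups

From now on $p$ is fixed and $m\to\infty$. The letter $\delta$ denotes a positive constant, which may change from one line to the next. We put

$$E_p(m)=\frac{p^{\Phi(m)}}{|GL_{a_m}(\mathbb F_p)|\,|GL_{b_m}(\mathbb F_p)|}=p^{\Phi(m)+O(m^2)}.$$

**Lemma (2.2.1):** *Let $a+b=m$ with $a,b\ge m/(q+2)$, and put $\Gamma=GL(V)\times GL(W)$. Uniformly in this range, almost all orbits of $\Gamma$ on $H^q(V;\mathbb F_p)\otimes W$ are free, and $\mathrm{el}_p(a,b)\sim p^{bh(a)}/|\Gamma|$.*

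**Proof:** Let $g\ne1$ in $GL(V)$. We claim that, over $\bar{\mathbb F}_p$, every eigenspace of $g$ on $H^q=H^q(V)$ has codimension at least $\binom{a-2}{q-1}$.

**(a)** Suppose that $g$ is not scalar. Choose a basis $x,y,z_3,\dots,z_a$ of $H^1$ with $y=gx$. Let $S$ be spanned by the products of $x$ with $q-1$ distinct $z_i$. It has dimension $\binom{a-2}{q-1}$. We have $gS\subset yH^{q-1}$ and $S\cap yH^{q-1}=0$. So $S$ meets every eigenspace trivially.

**(b)** Suppose that $g$ acts on $H^1$ by a scalar $\zeta\ne1$. Then $p$ is odd. The element $g$ acts by $\zeta^q$ on $\Lambda^qH^1$, and by $\zeta^{q-1}$ on $\Lambda^{q-2}H^1\otimes\beta H^1$, where $\beta$ is the Bockstein. Every eigenspace meets one of these two subspaces trivially. Both have dimension at least $\binom{a-2}{q-1}$. This proves the claim.

Now let $(g,g')\ne1$ in $\Gamma$. If $g\ne1$, put $g'$ in triangular form over $\bar{\mathbb F}_p$. The claim shows that $g\otimes g'-1$ has rank at least $b\binom{a-2}{q-1}$. If $g=1$, the rank is at least $h(a)$. In both cases it is at least $\delta m^q$.

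Hence at most $|\Gamma|\,p^{bh(a)-\delta m^q}$ points have a non-trivial stabilizer. Since $|\Gamma|\le p^{m^2}$ and $q\ge3$, this number is $o(p^{bh(a)}/|\Gamma|)$. It also bounds the number of orbits that are not free. ∎

**Proposition (2.2.2):** *We have $\mathrm{el}_p(a_m,b_m)\sim E_p(m)$. The $p$-elementary $n$-groups of order $p^m$ with any other signature number $o(E_p(m))$ in total.*

**Proof:** The first assertion follows from Lemma (2.2.1). If $a$ or $b$ is smaller than $m/(q+2)$, then $bh(a)\le\Phi(m)-\delta m^{q+1}$ by (2). These signatures are negligible.

For the remaining signatures, $|GL_a(\mathbb F_p)|$ is within a constant factor of $p^{a^2}$. So $\mathrm{el}_p(a,m-a)$ is within a constant factor of $p^{\psi(a)}$, where $\psi(a)=(m-a)h(a)-a^2-(m-a)^2$. By (3),

$$\psi(a+1)-\psi(a)=\frac{h(a)}a\big(q(m-1)-(q+1)a\big)-2(2a+1-m).$$

Here $h(a)/a\ge\delta m^2$. If the integer $q(m-1)-(q+1)a$ is non-zero, the difference has the sign of that integer and absolute value at least $\delta m^2$. If the integer is zero, then $a=a_m$ and the difference is at most $-\delta m$. Thus $\psi(a)\le\psi(a_m)-\delta m$ for every $a\ne a_m$ in this range. There are at most $m$ such values of $a$. ∎

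### (2.3).— The asymptotic formula

Let $\mathcal C(p,m)$ be the set of $n$-groups whose order is less than $p^{m+1}$ and has no prime factor smaller than $p$. For $p=2$ these are all the $n$-groups of order less than $2^{m+1}$. We call a member of $\mathcal C(p,m)$, and also its datum, *exceptional* unless it is $p$-elementary of order exactly $p^m$.

By Lemma (2.1.2), at most $p^{O(m^3)}$ data occur in $\mathcal C(p,m)$. For such a datum $\Pi$ we put

$$a=v_p|G|,\qquad b=v_p|M_n|,\qquad s=m-a-b\ge0.$$

The order of $\Pi$ is $p^{a+b}$ times an integer less than $p^{s+1}$. If $s=0$, that integer is 1.

**Proposition (2.3.1):** *Every datum occurring in $\mathcal C(p,m)$ satisfies*

$$\log_p\nu(\Pi)\le b\,h(a)+c\,\theta^qs^{q+1}+O(sm^{q-1}),\qquad\theta=\frac{\log p}{\log(p+1)}<1.\tag{4}$$

*Every exceptional datum satisfies*

$$\log_p\nu(\Pi)\le\Phi(m)-\kappa m^q+O(m^{q-1}).\tag{5}$$

**Proof:** **(a)** Suppose that $s=0$. Then $G$ and $M_n$ are $p$-groups, the other $M_j$ vanish, and $\nu(\Pi)\le|H^q(G;M_n)|$. Inequality (4) is Lemma (1.2.1).

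Let $\Pi$ be exceptional. If $G$ is not elementary abelian, filter $M_n$ and apply Lemma (1.3.1). This gives $\log_p\nu(\Pi)\le b\,h(a-1)+O(m^{q-1})$. If $G$ is elementary abelian, Lemma (1.3.2) gives $\log_p\nu(\Pi)\le(b-1)h(a)+O(m^{q-1})$. Both bounds are at most $\Phi(m-1)+O(m^{q-1})$, and Lemma (1.1.3) gives (5).

**(b)** Suppose that $s\ge1$. Apply Proposition (1.2.2) with $\mu=m$ and logarithms to base $p$. The error term is $O(sm^{q-1})$, and the prime $p$ contributes $b\,h(a)$.

Put $x=\log_p|G|-a$ and $y=\log_p|M_n|-b$, so that $x+y<s+1$. For every prime $r>p$ we have $v_r|G|\le\theta x$. By (2), these primes together contribute at most

$$y\,h(\theta x)\le c\,\theta^qs^{q+1}+O(s^q).$$

This proves (4).

Now $b\,h(a)\le\Phi(m-s)$. By (4) and Lemma (1.1.3), there is a constant $C$ such that $\log_p\nu(\Pi)\le\Phi(m)-g(s)$, where

$$g(s)=c\big(m^{q+1}-(m-s)^{q+1}-\theta^qs^{q+1}\big)-Csm^{q-1}.$$

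The function $g$ is concave on $[1,m]$, so its minimum is at an endpoint. We have

$$g(1)=\kappa m^q+O(m^{q-1}),\qquad g(m)=c(1-\theta^q)m^{q+1}+O(m^q).$$

For large $m$ the minimum is $g(1)$, which proves (5). ∎

**Proposition (2.3.2):** *The number of exceptional members of $\mathcal C(p,m)$ is at most*

$$p^{\Phi(m)-\kappa m^{n+1}+O(m^n)}\quad\text{if }n\ge3,\qquad\qquad p^{\Phi(m)-(\frac1{64}-o(1))m^3}\quad\text{if }n=2.$$

**Proof:** If $n\ge3$, the number $p^{O(m^3)}$ of data is absorbed by the error term in (5).

Let $n=2$, so that $q=3$ and $\kappa=9/128$. Write $M=M_2$ and fix a small $\varepsilon>0$. Call a datum *central* if $|a-3m/4|\le\varepsilon m$ and $|b-m/4|\le\varepsilon m$.

**(a) Data that are not central.** Consider the function

$$\beta\alpha^3/6+c\,\theta^3(1-\alpha-\beta)^4$$

on the triangle $\alpha,\beta\ge0$, $\alpha+\beta\le1$. By (2), and since $\theta<1$, it attains its maximum $c$ only at $(3/4,1/4)$. So (4) gives $\log_p\nu(\Pi)\le\Phi(m)-\delta_\varepsilon m^4$ for these data when $m$ is large, with $\delta_\varepsilon>0$. There are only $p^{O(m^3)}$ of them, so their contribution is smaller than the stated bound.

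**(b) The groups in central data.** Here $s\le2\varepsilon m$ and

$$\mu(|G|)\le\log_p|G|\le(3/4+\varepsilon)m+1.$$

Since $\frac2{27}(\frac34)^3=\frac4{128}$, the number of possible $G$ is at most $p^{(4/128+O(\varepsilon)+o(1))m^3}$ by (2.1.1)(a).

**(c) The modules in central data.** There are $p^{O(m)}$ choices for the abelian group $M$, and $|\operatorname{Aut}M|\le p^{m(m+1)}$.

A $p$-group of automorphisms of the $p$-part of $M$ preserves a composition series and acts trivially on its factors. Its order is therefore at most $p^{0+1+\dots+(b-1)}$. The part of $M$ prime to $p$ has at most $p^{s(s+1)}$ automorphisms. So a Sylow $p$-subgroup of $\operatorname{Aut}M$ has order at most $p^{b^2/2+s(s+1)}$.

Let $S$ be a Sylow $p$-subgroup of $G$. It has $a$ generators, and its index is less than $p^{s+1}$. Each further generator multiplies the order of a subgroup by at least $p$. Hence $G$ is generated by $S$ and $s$ other elements.

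To specify an action, choose a Sylow $p$-subgroup of $\operatorname{Aut}M$ containing the image of $S$. Then choose the images of the $a$ generators in it, and the images of the $s$ other elements. The logarithm to base $p$ of the number of actions is at most

$$a\big(b^2/2+s(s+1)\big)+(s+1)m(m+1)=\big(3/128+O(\varepsilon)+o(1)\big)m^3.$$

**(d) Conclusion.** By (b), (c) and (5), the exceptional $n$-groups with central datum number at most

$$p^{\Phi(m)+\left(\frac{4+3-9}{128}+O(\varepsilon)+o(1)\right)m^3}.$$

Since $\varepsilon$ is arbitrary, the proposition follows. ∎

**Theorem (2.3.3):** *Let $n\ge2$.*

*(a) For every prime $p$, we have $f_n(p^m)\sim E_p(m)$ as $m\to\infty$.*

*(b) We have $\sum_{N'\le N}f_n(N')\sim E_2(m)$ as $N\to\infty$, where $m=\lfloor\log_2N\rfloor$.*

*(c) In both counts, with $p=2$ in (b), a proportion tending to 1 consists of $p$-elementary $n$-groups of signature $(a_m,b_m)$ whose self-equivalences all induce the identity on homotopy groups.*

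**Proof:** By Propositions (2.2.2) and (2.3.2), both $\mathrm{el}_p(a_m,b_m)$ and $|\mathcal C(p,m)|$ are asymptotic to $E_p(m)$. The numbers in (a) and (b) lie between these two. This proves (a), (b) and the first part of (c).

A self-equivalence of an elementary $n$-group induces an element of $GL(V)\times GL(W)$ that fixes the Postnikov invariant. By Lemma (2.2.1), almost all orbits are free. ∎

### (2.4).— Strict $n$-groupoids

**Recollection (2.4.1):** Strict $n$-groupoids are equivalent to crossed complexes that vanish above dimension $n$ [15]. When there is one object, such a complex is a sequence of groups $C_n\to\dots\to C_1$ with actions of $C_1$, subject to certain identities. The corresponding $n$-groupoid has $|C_1|\cdots|C_n|$ arrows of dimension $n$.

We call an $n$-group *strict* if it has the homotopy type of the classifying space of a strict $n$-groupoid [16]. We use two facts.

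**(a)** An $n$-group with $\pi_i=0$ for $1<i<n$ is strict ([16], §4). This applies to all 2-groups and to all elementary $n$-groups.

**(b)** The universal cover of a strict $n$-group is a product of Eilenberg–Mac Lane spaces. Indeed, it is the classifying space of the universal covering crossed complex [17], and simply connected strict types are such products [18].

**Theorem (2.4.2):** *Let $n\ge3$. Among the $n$-groups of order $p^m$, the proportion that are not strict is*

$$p^{-\kappa m^{n+1}+O(m^n)}.$$

*Among all $n$-groups of order at most $N$, it is*

$$2^{-\kappa(\log_2N)^{n+1}+O((\log N)^n)}.$$

**Proof:** By (2.4.1)(a), a member of $\mathcal C(p,m)$ that is not strict is exceptional. Both upper bounds therefore follow from Proposition (2.3.2) and Theorem (2.3.3).

For the lower bounds, let $V$ and $W$ have dimensions $a_{m-1}$ and $b_{m-1}$, and put $B=BV\times K(\mathbb Z/p,2)$. Let $\iota$ be the fundamental class of the second factor. Choose a non-zero class $u\in H^q(K(\mathbb Z/p,2);\mathbb F_p)$. One can take $\iota^{q/2}$ if $q$ is even, and $\iota^{(q-3)/2}\beta\iota$ if $q$ is odd. Fix also $w\ne0$ in $W$.

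For $k\in H^q(V;W)$, let $X_k$ be the $n$-group with $(n-1)$-type $B$ and last Postnikov invariant $k+u\otimes w$. It has order $p^m$. Its universal cover has the non-zero Postnikov invariant $u\otimes w$. By (2.4.1)(b), $X_k$ is not strict.

If two of the $X_k$ are equivalent, their invariants differ by a pointed self-equivalence of $B$ and an element of $GL(W)$. The set of pointed homotopy classes of self-maps of $B$ is $\operatorname{Hom}(V,V)\times H^2(B;\mathbb F_p)$, which has $p^{O(m^2)}$ elements. So the $X_k$ represent at least

$$p^{\Phi(m-1)-O(m^2)}=p^{\Phi(m)-\kappa m^{n+1}+O(m^n)}$$

equivalence classes. We divide by $E_p(m)$. For the second assertion we take $p=2$ and $m=\lfloor\log_2N\rfloor$. ∎

Although strict models almost always exist, they are almost always much larger than the $n$-group that they represent.

**Theorem (2.4.3):** *For every $n\ge2$ there is $\eta>0$ with the following property. As $N\to\infty$, almost no $n$-group of order at most $N$ is the classifying space of a strict $n$-groupoid with at most*

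$$N^{\eta(\log_2N)^{(n-1)/3}}$$

*arrows of dimension $n$.*

**Proof:** Consider a connected strict $n$-groupoid with at most $2^L$ arrows of dimension $n$. Restricting to one object does not change its homotopy type. We obtain a crossed complex with $|C_1|\cdots|C_n|\le2^L$.

By (2.1.1)(a), there are $2^{O(L^3)}$ choices for the groups $C_i$. Each of them has $L$ generators. So there are $2^{O(L^2)}$ choices for the boundary maps and $2^{O(L^3)}$ for the actions. These complexes therefore represent at most $2^{CL^3}$ homotopy types, for some constant $C$.

Take $L=\eta(\log_2N)^{(n+2)/3}$ with $C\eta^3<c$. By Theorem (2.3.3), there are $2^{(c+o(1))(\log_2N)^{n+2}}$ $n$-groups of order at most $N$. The ratio of $2^{CL^3}$ to this number tends to zero. ∎

### (2.5).— Simply connected $n$-groups

A $(k-1)$-connected $n$-group is the $k$-fold delooping of a group-like $k$-tuply monoidal $(n-k)$-groupoid [10]. Let $k\ge2$, and write

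$$n+1=ek+\rho,\qquad0\le\rho<k.$$

The condition $e\ge2$ says that we are outside the stable range. Put $R_i=P_{p,i}-1$ and

$$A=\max\ [t^{j+1}]\Big(\sum_{i=k}^{k+\rho}y_iR_i(t)\Big)^e.$$

The maximum is taken over $ek-1\le j\le n$ and over real $y_i\ge0$ with sum 1. Only the coefficients of the $R_i$ in degrees below $2k$ occur here, and these count Steenrod operations. Taking $y_k=1$ and $j=ek-1$ shows that $A\ge1$.

**Theorem (2.5.1):** *Suppose that $k\ge2$, $e\ge2$ and $n\ne3k-2$. The number of $(k-1)$-connected $n$-groups of order $p^m$ is*

$$p^{\gamma m^{e+1}+O(m^e)},\qquad\gamma=\frac{A\,e^e}{e!\,(e+1)^{e+1}}.$$

*At most $p^{O(m)}$ of them are strict.*

**Proof:** There are $p^{O(m)}$ choices for the abelian groups $\pi_k,\dots,\pi_n$. By (2.4.1)(b), each choice gives at most one strict $n$-group. This proves the last assertion. Note also that the hypotheses imply $k+\rho<ek-1$.

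**(a) Upper bound.** Put $\lambda_i=v_p|\pi_i|$. Each $R_i$ is divisible by $t^i$, so a product of more than $e$ of them vanishes in degrees at most $n+1$. For $j\le n$, the binomial expansion gives

$$[t^{j+1}]\prod_{k\le i<j}(1+R_i)^{\lambda_i}=\frac1{e!}\,[t^{j+1}]\Big(\sum_{k\le i<j}\lambda_iR_i\Big)^e+O(m^{e-1}).\tag{6}$$

The main term vanishes unless $j\ge ek-1$, and it involves only the indices $i\le k+\rho$.

Put $x=\sum_{i\le k+\rho}\lambda_i$ and $y=\sum_{j\ge ek-1}\lambda_j$. The two ranges of indices are disjoint, so $x+y\le m$. By (1), Lemma (1.2.1) and (6),

$$\log_p\nu(\Pi)\le A\,y\,x^e/e!+O(m^e)\le\gamma m^{e+1}+O(m^e).$$

**(b) Lower bound.** Choose $j$ and $(y_i)$ attaining $A$. Put

$$\lambda_i=\Big\lfloor\frac{e\,m\,y_i}{e+1}\Big\rfloor,\qquad B=\prod_{i=k}^{k+\rho}K(\mathbb F_p^{\lambda_i},i),\qquad W=\mathbb F_p^{\,m-\sum\lambda_i}.$$

Since $j>k+\rho$, each class in $H^{j+1}(B;W)$ is the last Postnikov invariant of a $(k-1)$-connected $n$-group of order $p^m$. By (6), there are $p^{\gamma m^{e+1}+O(m^e)}$ such classes.

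For $i<2k$ we have $\dim H^i(B;\mathbb F_p)=O(m)$. So $B$ has $p^{O(m^2)}$ homotopy classes of self-maps, and $GL(W)$ has $p^{O(m^2)}$ elements. Each equivalence class therefore arises from at most $p^{O(m^2)}$ invariants. Since $e\ge2$, this is within the error term. ∎

**Remark (2.5.2):** When $n=3k-2$, the group $\pi_{2k-1}$ is both a target and a source of quadratic Postnikov invariants. The two ranges of indices then overlap, and the argument above does not determine the constant. For $k=1$ this is exactly the case $n=1$ of Higman and Sims. We leave this line open for $k\ge2$, together with the stable range.

## CONTENTS

**Introduction**

**Chapter 1: Cohomology of finite $n$-groups**

- (1.1) Notation and definitions
- (1.2) A bound for the Postnikov invariants
- (1.3) The loss in the non-elementary cases

**Chapter 2: Enumeration and strictification**

- (2.1) The $n$-groups of a given order
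- (2.2) Elementary $n$-groups
- (2.3) The asymptotic formula
- (2.4) Strict $n$-groupoids
- (2.5) Simply connected $n$-groups

## BIBLIOGRAPHICAL REFERENCES

[1] A. Grothendieck, Pursuing stacks, manuscript (1983).

[2] Z. Tamsamani, Sur des notions de $n$-catégorie et $n$-groupoïde non strictes via des ensembles multi-simpliciaux, K-Theory 16 (1999), 51–99. First version on arXiv, December 1995.

[3] M. Kapranov, V. Voevodsky, ∞-groupoids and homotopy types, Cahiers Topologie Géom. Différentielle Catég. 32 (1991), 29–46.

[4] C. Simpson, Homotopy types of strict 3-groupoids, arXiv:math/9810059 (1998).

[5] G. Higman, Enumerating $p$-groups I, Proc. London Math. Soc. (3) 10 (1960), 24–30.

[6] C. Sims, Enumerating $p$-groups, Proc. London Math. Soc. (3) 15 (1965), 151–166.

[7] L. Pyber, Enumerating finite groups of given order, Ann. of Math. 137 (1993), 203–220.

[8] S. Blackburn, P. Neumann, G. Venkataraman, Enumeration of finite groups, Cambridge Tracts in Mathematics 173, Cambridge University Press (2007).

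[9] G. Helleloid, U. Martin, The automorphism group of a finite $p$-group is almost always a $p$-group, J. Algebra 312 (2007), 294–329.

[10] J. Baez, J. Dolan, Higher-dimensional algebra and topological quantum field theory, J. Math. Phys. 36 (1995), 6073–6105.

[11] P. Goerss, J. F. Jardine, Simplicial homotopy theory, Progress in Mathematics 174, Birkhäuser (1999).

[12] H. Cartan, Algèbres d'Eilenberg–Mac Lane et homotopie, Séminaire Henri Cartan 7 (1954–55).

[13] R. Guralnick, On the number of generators of a finite group, Arch. Math. 53 (1989), 521–523.

[14] A. Lucchini, A bound on the number of generators of a finite group, Arch. Math. 53 (1989), 313–317.

[15] R. Brown, P. Higgins, The equivalence of ∞-groupoids and crossed complexes, Cahiers Topologie Géom. Différentielle 22 (1981), 371–386.

[16] R. Brown, P. Higgins, The classifying space of a crossed complex, Math. Proc. Cambridge Philos. Soc. 110 (1991), 95–120.

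[17] R. Brown, P. Higgins, R. Sivera, Nonabelian algebraic topology, EMS Tracts in Mathematics 15 (2011).

[18] D. Ara, Sur les types d'homotopie modélisés par les ∞-groupoïdes stricts, Theory Appl. Categ. 28 (2013), 552–576.
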